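\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\f}{\mathfrak f}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\baselineskip=16pt

\title{Left-symmetric Algebra Structures on Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kac-Moody algebra of an indecomposable symmetrizable
generalized Cartan matrix has a compatible left-symmetric algebra
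structure if and only if the matrix is of indefinite type. No grading or
other condition is imposed on the product. In the indefinite case, which
includes simple Lie algebras such as $E_{10}$, the product is constructed
one relation at a time from a generic free subalgebra. In the affine
case, twisted or not, we show that any compatible product would be
governed by differential operators, and we then exclude it by a monodromy
argument and a trace argument.
\end{abstract}

\maketitle

\section{Introduction}

A left-symmetric algebra, also called a pre-Lie or quasi-associative
algebra, is an algebra whose associator is symmetric in its first two
arguments. Its commutator is a Lie bracket. On the Lie algebra of a Lie
group, the left-symmetric products with the given commutator are the
left-invariant flat torsion-free connections. The same products occur in
deformation theory, integrable systems, vertex algebras and
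renormalization (see the survey \cite{Bu}).

A basic problem is to decide which Lie algebras arise in this way. In
finite dimension and characteristic zero, no semisimple Lie algebra does
(\cite{H}, \cite{Me}). In infinite dimension this obstruction disappears:
the Witt algebra is simple, and its bracket is the commutator of
$x_i\circ x_j=(j+1)x_{i+j}$. Kupershmidt found products on the Virasoro
algebra (\cite{Ku}), and Chapoton classified a family of simple graded
products (\cite{Ch}). Kong, Chen and Bai then determined all graded
structures on the Witt algebra and their extensions to the Virasoro
algebra (\cite{KCB}). Certain non-graded products and higher rank
analogues were treated in \cite{TB} and \cite{X}. In these works the
product is assumed to be graded or to have a prescribed form.

It was proposed in \cite{KCB} to study the same problem for other
infinite-dimensional (semi)simple Lie algebras with a good representation
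theory. The main examples are the Kac-Moody algebras. Commutative
post-Lie structures on affine Kac-Moody algebras were determined in
\cite{BZ}, but as far as we know the existence of a left-symmetric
structure has not been decided for any indecomposable
infinite-dimensional Kac-Moody algebra. We decide it for all the
symmetrizable ones.

{\bf Main Theorem.} {\it Let $A$ be an indecomposable symmetrizable
generalized Cartan matrix. The Kac-Moody algebra $\g(A)$ has a compatible
left-symmetric algebra structure if and only if $A$ is of indefinite
type.}

A compatible structure on a Lie algebra $\g$ is the same as a left ideal
of $U(\g)$ which is complementary to $\g$ in the augmentation ideal. In
the indefinite case we build this ideal from relations $x_i=u_i$, where
$u_i$ is an element of $U(\g)$ that has not yet been reached and $x_i$ is
a generic element of $\g$ of much larger height. In the affine case we
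start from an arbitrary structure. A comparison of growth rates shows
that its regular representation has a large annihilator, and this forces
the representation to be of finite rank over a ring of Laurent
polynomials.

We add three comments.

$\circ$\quad If $A$ is indefinite and $\det A\ne0$, we obtain simple
left-symmetric algebras whose sub-adjacent Lie algebras are simple,
generated by ad-locally nilpotent elements, and equipped with a
nondegenerate invariant form. The products are not graded, and they are
given by an induction rather than by a formula.

$\circ$\quad The affine case is not a formal consequence of the
finite-dimensional one. Indeed, the current algebra
$\mathfrak{sl}_2[t]$ does have a compatible structure (Example 4.9).

$\circ$\quad Several tools are taken from earlier work. Lemma 3.1 is the
Laplacian formula of Garland and Kac-Peterson (\cite{G}, \cite{KP}), and
Lemma 3.4 is close to results in \cite{Ma} and \cite{C+}. Lemma 4.1(3)
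and the second half of the proof of Lemma 4.2 are variants of results on
two-sided ideals in \cite{BS} and \cite{PS}; the latter also uses
discriminants and symmetric ideals. The map $\iota$ in Section 4 is
modeled on the cover of Billig and Futorny (\cite{BF}), and the last
trace argument is modeled on the finite-dimensional case. We prove the
versions that we need.

Section 2 collects definitions and known facts. Section 3 contains the
construction for indefinite type. Section 4 proves nonexistence for
affine type.

All algebras and unadorned tensor products are over $\C$.

\section{Preliminaries and basic facts}

{\bf Definition 2.1.} A compatible left-symmetric algebra structure on a
Lie algebra $\g$ is a bilinear product $\circ$ on $\g$ such that
$$x\circ y-y\circ x=[x,y],\qquad
x\circ(y\circ z)-y\circ(x\circ z)=[x,y]\circ z.\eqno(2.1)$$

Let $U=U(\g)$ and let $U_+$ be its augmentation ideal. We write the
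coproduct as $u\mapsto\sum u_{(1)}\otimes u_{(2)}$.

{\bf Proposition 2.2.} A Lie algebra $\g$ has a compatible left-symmetric
algebra structure if and only if there is a left ideal $I$ of $U$ with
$$U_+=\g\oplus I.\eqno(2.2)$$

{\bf Proof.} Given $\circ$, the space $\C v\oplus\g$ is a $\g$-module
under $x\cdot v=x$ and $x\cdot y=x\circ y$. The annihilator of $v$
satisfies (2.2). Given $I$, define $x\circ y\in\g$ by
$xy-x\circ y\in I$. Then (2.1) holds because $U_+/I$ is a $\g$-module.
\hfill$\Box$

{\bf Proposition 2.3.} Let $\mathfrak c$ be a central ideal of
$\tilde\g$ and $\g=\tilde\g/\mathfrak c$. If (2.2) holds with $I$ a free
$U$-module, then $\tilde\g$ has a compatible left-symmetric algebra
structure.

{\bf Proof.} The space $E=U_+(\tilde\g)/\mathfrak c\,U_+(\tilde\g)$ is a
$U$-module. By the PBW theorem it is an extension of $U_+$ by
$\mathfrak c$. Since $I$ is free, it lifts isomorphically to a submodule
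$\tilde I$ of $E$. Then $E=\tilde\g\oplus\tilde I$, and Proposition 2.2
applies to the preimage of $\tilde I$. \hfill$\Box$

{\bf Theorem 2.4.} (\cite{H}) A nonzero finite-dimensional Lie algebra
with $[\g,\g]=\g$ has no compatible left-symmetric algebra structure.

For Kac-Moody algebras we use the notation of \cite{Ka}. Thus $A$ is
indecomposable and symmetrizable,
$\g(A)=\n_-\oplus\mathfrak h\oplus\n_+$, $Q$ is the root lattice,
$(\cdot|\cdot)$ is the standard invariant form, and
$2(\rho|\alpha_i)=(\alpha_i|\alpha_i)>0$. Let $x\mapsto x^*$ be the
antilinear anti-involution with $e_i^*=f_i$, and put
$\langle x,y\rangle=(x|y^*)$. We need three facts.

(K1) The form $\langle\cdot,\cdot\rangle$ is positive definite on $\n_+$,
the adjoint of $\ad x$ is $\ad x^*$, and
$[x,y^*]=\langle x,y\rangle\nu^{-1}(\beta)$ for $x,y\in\g_\beta$
(\cite[Theorems 2.2 and 11.7]{Ka}).

(K2) If $A$ is indefinite, there is a positive root $\alpha$ with all
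coefficients positive and $(\alpha|\alpha_i)<0$ for all $i$. For each
$\gamma\in Q$, $m\alpha+\gamma$ is a root for all large $m$
(\cite[Theorem 5.6 and Lemma 5.3]{Ka}).

(K3) For such $\alpha$, the Lie algebra $\bigoplus_{j\ge1}\g_{j\alpha}$
is free (\cite[Corollary 11.12]{Ka}). It is infinite-dimensional, so
$\dim\g_{j\alpha}\ge2$ for some $j$.

For free Lie algebras, including Lazard elimination and the
characterization of Lie elements as primitive elements, see \cite{Re}. We
also use the following standard fact. Let $F$ be the free Lie algebra on
generators $x_1,\dots,x_k$ of positive degrees, and let $E$ be a graded
$F$-module which is bounded below. Then $H_1(F,E)$ is the kernel of
$$E^k\rightarrow E,\qquad(m_i)\mapsto\sum x_im_i,\eqno(2.3)$$
and $E$ is free over $U(F)$ if and only if this map is injective. In that
case a graded subspace which meets $\sum x_iE$ trivially generates its
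submodule freely.

\section{Compatible left-symmetric algebra structures in indefinite type}

Let $A$ be indefinite. In this section $\g=\bigoplus_{j\in\Z}\g_j$ is
$\g(A)$ modulo its center, graded by height, and $d\in\g_0$ is the
element with $[d,x]=jx$ for $x\in\g_j$. Fix $\alpha$ as in (K2) with
$\dim\g_\alpha\ge2$. Let $h$ be its height and $a=-(\alpha|\alpha)>0$.
Let $\f$ be the subalgebra generated by two orthonormal vectors
$p,z\in\g_\alpha$, and let $\m$ be its orthogonal complement in $\n_+$.
By (K1), $\f^*+\mathfrak h+\f$ is a subalgebra of $\g(A)$, and hence
$[\f,\m]\subset\m$.

Let $\fa$ be $\n_+$ or $\f$. Give $\Lambda\fa$ the Hermitian form for
which wedges of orthonormal vectors are orthonormal. Let $\partial$ be
the boundary map,
$$\partial(x\wedge y)=[x,y],\qquad
\partial(x\wedge y\wedge w)=[x,y]\wedge w+[y,w]\wedge x+[w,x]\wedge y.$$
Its adjoint $\delta$ satisfies
$\delta(x\wedge y)=\delta x\wedge y-x\wedge\delta y$. Put
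$\square=\partial\delta+\delta\partial$ and
$\lambda(\gamma)=(\rho|\gamma)-\frac12(\gamma|\gamma)$.

{\bf Lemma 3.1.} On $\fa$ and on $\Lambda^2\fa$, the operator $\square$
acts in weight $\gamma$ by $\lambda(\gamma)$ if $\fa=\n_+$, and in weight
$k\alpha$ by $\frac12ak(k-1)$ if $\fa=\f$. In particular $H_2(\f)=0$, so
$\f$ is free on $p,z$.

{\bf Proof.} Let $x,y\in\fa$ have weights $\beta,\gamma$, and let
$u,w\in\fa$. Invariance of the form gives
$$\langle[x,y],[u,w]\rangle=([x,w^*]\,|\,[y,u^*])-([x,u^*]\,|\,[y,w^*]).$$
Decomposing the brackets on the right along $\fa^*+\mathfrak h+\fa$, we
get
$$\delta[x,y]=x\cdot\delta y-y\cdot\delta x-(\beta|\gamma)\,x\wedge y.$$
From the definitions,
$\partial\delta(x\wedge y)=\square x\wedge y+x\wedge\square y
-x\cdot\delta y+y\cdot\delta x$. Hence
$$\square(x\wedge y)=\square x\wedge y+x\wedge\square y
-(\beta|\gamma)\,x\wedge y.$$
Since $\square$ commutes with $\partial$ and kills the generators of
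$\fa$, the lemma follows by induction on the height. \hfill$\Box$

{\bf Lemma 3.2.} There is an integer $D>h$ such that $\m_{\ge D}$ is a
free $U(\f)$-module.

{\bf Proof.} By (2.3) it suffices to show that $H_1(\f,\m)$ has only
finitely many weights. A nonzero class of weight $\gamma$ is represented
by some $\xi\in\f\wedge\m\subset\Lambda^2\n_+$ with $\partial\xi=0$ and
$\xi\perp\partial(\Lambda^2\f\wedge\m)$. Write $\xi=\sum_k\xi_k$ with
$\xi_k\in\f_{k\alpha}\wedge\m_{\gamma-k\alpha}$. Below, $\delta$ is the
operator for $\n_+$. By Lemma 3.1,
$\|\delta\xi\|^2=\lambda(\gamma)\|\xi\|^2$.

We have $\delta\f\subset\Lambda^2\f\oplus\Lambda^2\m$ and
$\delta\m\subset(\f\wedge\m)\oplus\Lambda^2\m$. For a unit vector
$x\in\f_{k\alpha}$, the $\Lambda^2\m$-component of $\delta x$ has squared
norm $\lambda(k\alpha)-\frac12ak(k-1)=k\lambda(\alpha)$. Now $\delta\xi$
has three components. The one in $\Lambda^2\f\wedge\m$ is zero by the
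choice of $\xi$. The one in $\f\wedge\Lambda^2\m$ has squared norm at
most $\sum_k\lambda(\gamma-k\alpha)\|\xi_k\|^2$. The one in
$\Lambda^3\m$ has squared norm at most
$3\sum_kk\lambda(\alpha)\|\xi_k\|^2$, because the wedge product
$\Lambda^2\m\otimes\m\to\Lambda^3\m$ has norm $\sqrt3$.

So for some $k\ge1$ and some positive root $\beta=\gamma-k\alpha$ we have
$\lambda(\gamma)\le\lambda(\beta)+3k\lambda(\alpha)$, that is,
$$\tfrac12ak+(\rho|\alpha)-(\alpha|\beta)\le3\lambda(\alpha).$$
By (K2) this bounds both $k$ and the height of $\beta$. \hfill$\Box$

Fix $D$. A {\it letter} of degree $N$, where $N\in h\Z$ and $N>D$, is an
element
$$x=x'+x'',\qquad x'\in\g_N,\quad x''\in\g_{N-1}.$$
Fix a homogeneous basis of $\g$. Its structure constants generate a
countable field. A family of letters $x_1,\dots,x_k$ is {\it generic} if
their degrees $N_1,\dots,N_k$ are distinct and all their coordinates are
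algebraically independent over this field. Since $\C$ is uncountable, a
generic family can be extended by a letter from any nonempty Zariski open
set of letters of a new degree. Let $F$ and $F'$ be the subalgebras
generated by the $x_i$ and by the $x_i'$ respectively.

{\bf Lemma 3.3.} For a generic family, $F'$ is free on the $x_i'$, and
$(\g/F')_{\ge D}$ is a free $U(F')$-module.

{\bf Proof.} By (2.3), the assertion says that in each degree certain
matrices, which are polynomial in the $x_i'$, have the largest possible
rank. So it suffices to verify it for one choice of $x_i'\in\g_{N_i}$.

The ideal $J$ of $\f$ generated by $p$ is free on the elements
$p_j=(\ad z)^{j-1}p$ of degree $jh$. Take $x_i'=p_{N_i/h}$. Then $F'$ is
free and $(\g/F')_{\ge D}=(J/F')_{\ge D}\oplus\m_{\ge D}$. The second
summand is free by Lemma 3.2 and the PBW theorem. By Lazard elimination,
$J/F'$ is the free Lie algebra on a free $U(F')$-module $W$. It is
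therefore a submodule of the free module $\bigoplus_{l\ge1}W^{\otimes l}$,
and (2.3) is injective for it too. \hfill$\Box$

In particular $F$ is free on the $x_i$. Put $T=U(F)$, graded by
$\deg x_i=N_i$.

The element $d$ normalizes every homogeneous element, so it has to be
treated separately. This is the purpose of the terms $x''$. Filter $\g$
by
$$\g^j=\g_{\le j}\quad(j\ne-1),\qquad\g^{-1}=\g_{\le-1}+\C d,$$
and put $G=(\gr\g)/F'$. Thus $G_0=\g_0/\C d$,
$G_{-1}=\g_{-1}\oplus\C\bar d$, and $G_j=\g_j/F'_j$ otherwise. For a
letter $x$ of degree $N$ put
$$x\cdot y=[x',y]\quad(y\in\g_j),\qquad x\cdot\bar d=x''.\eqno(3.1)$$
The second formula reflects the identity $[x,d]=x''-Nx$. With $x=x_i$,
(3.1) makes $G$ a graded $T$-module, and $G_{\ge D}$ is free by Lemma
3.3.

{\bf Lemma 3.4.} For each $j$ there is $\varepsilon>0$ such that, for all
large $m$ and all $y\in\g_j\setminus\C d$, the rank of $\ad y$ on
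$\g_{mh}$ is at least $\varepsilon2^m/m$. The same bound holds for
$\dim\g_{mh-1}$.

{\bf Proof.} Let $\beta$ be a positive root, $0\ne y\in\g_\beta$ and
$w\in\g_{m\alpha+\gamma}$. For large $m$, (K1) gives
$$\|[y,w]\|^2=\|[y^*,w]\|^2-(\beta|m\alpha+\gamma)\,\|y\|^2\|w\|^2.$$
So $\ad y$ is injective on $\g_{m\alpha+\gamma}$ for large $m$, and its
adjoint $\ad y^*$ is surjective onto this space. Since
$\dim\g_{m\alpha}\ge\dim\f_{m\alpha}\sim2^m/m$, it follows from (K2) that
$\dim\g_{m\alpha+\gamma}\ge\varepsilon_\gamma2^m/m$ for each
$\gamma\in Q$ and large $m$.

If $j\ne0$, restrict $\ad y$ to $\g_{m\alpha}$ and use one nonzero root
component of $y$. If $j=0$, then $\alpha_i(y)\ne\alpha_l(y)$ for some
$i,l$, so $y$ acts invertibly on $\g_{m\alpha}$ or on
$\g_{m\alpha+\alpha_i-\alpha_l}$. Only finitely many $\gamma$ are
involved, so the bound is uniform in $y$. \hfill$\Box$

When a letter $x=x_{k+1}$ is added to the family, we mark the new objects
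by the superscript $+$. There is a natural $T$-linear map $G\to G^+$.

{\bf Lemma 3.5.} Let $x_1,\dots,x_k$ be generic. Every finite subset of
$G$ lies in a graded $T$-submodule $Y$ with the following property. For
all large $N\in h\Z$ there is a letter $x$ of degree $N$ such that
$x_1,\dots,x_k,x$ is generic and $T^+\otimes_TY\to G^+$ is injective.

{\bf Proof.} Take $B\ge D+\sum N_i$ large and let $Y$ be generated by the
$G_j$ with $|j|\le B$. Then $Y_{<D}=\bigoplus_{-B\le j<D}G_j$, and
$Y_{\ge D}$ is freely generated by a graded complement $E$ of
$\sum x_iG_{\ge D}$ in the degrees $D,\dots,B$. Below, $j$ ranges over
$-B\le j<D$. Note that $F'_j=0$.

{\it Step 1. There is a letter $q$ of some large degree $n$, extending
the generic family, such that $q\cdot y\notin F'+\C q'$ for all $j$ and
all nonzero $y\in G_j$.}

For $j=0$ this means that $[q',y]\notin F'$ for all
$y\in\g_0\setminus\C d$. For $j\ne0$ it means that $q\cdot y\notin F'$.
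Let $n=mh$. The integers $N_i/h$ are distinct and at least $2$, so
$\dim F'_{n+j}=O(1.7^m)$. By Lemma 3.4, for a given $y$ the bad letters
form a subspace whose codimension tends to infinity with $m$, uniformly
in $y$. As $y$ varies in a space of fixed finite dimension, all bad
letters lie in a proper closed subset when $m$ is large.

{\it Step 2. Put $\Sigma=F'+\sum_i[x_i',\g_{\ge D}]$. For large
$N\in h\Z$ there is a letter $x$ of degree $N$ such that}
$$x'\notin\Sigma,\qquad x\cdot y\notin\Sigma+\C x'\quad
\mbox{for all $j$ and all nonzero }y\in G_j.\eqno(3.2)$$

Add a further generic letter $r$ of degree $N-n>n+D$, and put
$$x'=[q',r'],\qquad x''=[q',r'']-[r',q''].$$
Let $G^\flat$ and $G^\sharp$ be the modules attached to the families
$(x_i,q)$ and $(x_i,q,r)$. The class of $r'$ in $G^\flat_{\ge D}$ is
nonzero by Lemma 3.3. Since this module is free,
$q\cdot r'\notin\sum x_iG^\flat_{\ge D}$, so $x'\notin\Sigma$. The class
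of $x\cdot y$ in $G^\sharp$ is $q(ry)-r(qy)$. Here $qy$ and $ry$ lie in
the free module $G^\sharp_{\ge D}$. Also $qy\ne0$ by Step 1, since all
letters have degree greater than $D$. Hence this class is not in
$\sum x_iG^\sharp_{\ge D}$, which contains the image of $\Sigma+\C x'$.

{\it Step 3.} Condition (3.2) says that finitely many linear maps,
depending linearly on $x$, are injective. It is open, so we may choose
$x$ to extend the generic family $x_1,\dots,x_k$. We have
$$T^+\otimes_TY=Y_{<D}\oplus\big(T^+\otimes(E\oplus(x\otimes Y_{<D}))\big).$$
In degrees less than $N+D$ we have $G^+=G/\C x'$. So $Y_{<D}$ embeds in
$G^+_{<D}$. If $N>2B$, then (3.2) shows that $E\oplus(x\otimes Y_{<D})$
embeds in $G^+_{\ge D}/\sum_{i\le k+1}x_iG^+_{\ge D}$. Since
$G^+_{\ge D}$ is free, the lemma follows. \hfill$\Box$

We now use two increasing filtrations of $U$. For the {\it norm}, an
element of $\g_j$ counts as $|j|+2$. For the {\it level}, an element of
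$\g^j$ counts as $j+2$. The level is at most the norm. A commutator
lowers the norm by at least $2$ and the level by at least $1$, so both
associated graded algebras are polynomial algebras.

Let $x_1,\dots,x_k$ be generic, and let $u_i\in U_+$ have norm less than
$N_i$ and level $w_i$. Put
$$X_i=x_i-u_i,\qquad I=\sum_iUX_i,\qquad V=U/I,\qquad v=1+I,$$
and give $V$ the filtration induced by the level. Choose a graded
complement $\fk$ of $F'$ in $\g$, with an ordered homogeneous basis
containing $d$. Then also $\g=\fk\oplus F$.

{\bf Lemma 3.6.} The module $I$ is free on the $X_i$. The ordered
monomials in the basis of $\fk$ give a basis of $V$ compatible with the
level, so that $\gr V=S(G)$, with $G_j$ in level $j+2$. The element $x_i$
raises the level on $V$ by at most $N_i$, and induces on $S(G)$ the
derivation given by (3.1).

{\bf Proof.} If $\ell$ is a homogeneous Lie polynomial of degree $m$,
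then $\ell(X)-\ell(x')$ has norm at most $m+1$, while $\ell(x')\ne0$ has
norm and level $m+2$. Let $\ell$ run over a homogeneous basis of the free
Lie algebra. By induction on the norm, the ordered monomials in $\fk$
followed by ordered monomials in the $\ell(X)$ form a basis of $U$. So
$U$ is a free right module over the free algebra on the $X_i$. This gives
the freeness of $I$ and the basis of $V$. A monomial ending in $\ell(x')$
is congruent modulo $I$ to an element of smaller norm and smaller level.
Hence the basis is compatible with the level.

For the last statement, use induction on $l$ in
$$x_iy_1\cdots y_lv=[x_i,y_1]y_2\cdots y_lv+y_1x_iy_2\cdots y_lv,$$
where the $y$'s are basis elements of $\fk$. For $l=0$, $x_iv=u_iv$ has
level less than $N_i$. If $y_1\ne d$, the step is immediate. If $y_1=d$,
then $[x_i,d]=x_i''-N_ix_i$, and the term containing $x_i$ has smaller
level by induction, because $d$ has level $1$. \hfill$\Box$

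Let $\bar u_i\in S(G)$ be the class of $u_iv$ in level $w_i$. For
$b\in T$ define $\partial_ib\in T$ by
$b\in\C+\sum_i(\partial_ib)x_i$. We have $F=\bigoplus_iF^{(i)}$, where
$F^{(i)}$ is spanned by the Lie monomials which contain $x_i$ and no
$x_j$ with $j<i$. The map $\partial_i$ is injective on $F^{(i)}$. Indeed,
by the PBW theorem a Lie element of $\sum_{j>i}Tx_j$ does not involve
$x_i$. Define a linear map
$$\Phi:F\rightarrow S(G),\qquad
\Phi(\ell)=(\partial_i\ell)\cdot\bar u_i\quad(\ell\in F^{(i)}).\eqno(3.3)$$
We call the system $(x_i,u_i)_{i\le k}$ {\it admissible} if all
$\bar u_i$ lie in $S^{\ge2}(G)$, the numbers $N_i-w_i$ strictly increase,
and $\Phi$ is injective. The empty system is admissible.

{\bf Lemma 3.7.} For an admissible system, $I\cap\g=0$. If $w\in U_+$ is
not in $\g+I$, the system extends to an admissible system with
$w\in\g+I^+$.

{\bf Proof.} Give the elements of degree $m$ in $F^{(i)}$ the new degree
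$m-N_i+w_i$. For such an element,
$\ell v=\sum_{j\ge i}(\partial_j\ell)u_jv$. By Lemma 3.6 and the growth
of $N_j-w_j$, the level of $\ell v$ is the new degree of $\ell$, and its
leading term is $\Phi(\ell)\in S^{\ge2}(G)$. The leading terms of $\fk v$
lie in $G$. Since $\Phi$ is injective, $\g=\fk\oplus F$ embeds in $V$.

Let $w\notin\g+I$. Expand $wv$ in the basis of Lemma 3.6 and discard the
monomials of length one. If the leading term of the rest is $\Phi(\ell)$,
subtract $\ell v$ and repeat. Each step lowers the level, and the levels
occurring in $\Phi(F)$ are bounded below. So we reach a nonzero
combination $u$ of monomials of length at least two such that
$u-w\in\g+I$ and the leading term $\bar u$ is not in $\Phi(F)$.

Choose $Y$ as in Lemma 3.5 with
$\bar u_1,\dots,\bar u_k,\bar u\in S(Y)$. Take $x=x_{k+1}$ from that
lemma, of sufficiently large degree, and $u_{k+1}=u$. Then
$w\in\g+I^+$. It remains to prove that $\Phi^+$ is injective.

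By Lemma 3.5, $\Phi^+$ takes its values in
$S(\tilde Y)\subset S(G^+)$, where
$$\tilde Y=T^+\otimes_TY=Y\oplus\bigoplus_bbx\otimes Y$$
and $b$ runs over all words in $x_1,\dots,x_k,x$. Both $F^+$ and
$S(\tilde Y)$ are graded by the number of occurrences of $x$. The map
$\Phi^+$ preserves this grading, except that $\Phi^+(x)=\bar u$. It is
injective on $F\oplus\C x$ by the choice of $u$. So it suffices to
consider a nonzero sum $\ell=\sum_{i\le k}\ell_i$, where
$\ell_i\in F^{+(i)}$ and every word of $\ell_i$ contains $x$.

Cut each word at its last $x$:
$$\ell_i=\sum_bb\,x\,a_{i,b},\qquad a_{i,b}\in T.$$
Let $a'_{i,b}$ be the part of $a_{i,b}$ formed by the words containing
$x_i$. Then
$$\Phi^+(\ell)=\sum_bbx\cdot z_b,\qquad
z_b=\sum_i(\partial_ia'_{i,b})\cdot\bar u_i\in S^{\ge2}(Y).\eqno(3.4)$$
Some $\partial_i\ell_i$ is nonzero, so some $a'_{i,b}$ is nonzero. Fix a
word $b$ of the greatest length for which this happens for some $i$.

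We claim that each $a'_{i,b}$ is a Lie element. The element $\ell_i$ is
primitive, so the component of its coproduct in $bxT\otimes T$ is
$bxa_{i,b}\otimes1$. Keep only the terms in which $x_i$ occurs in the
first factor after $bx$. Longer words than $b$ contribute nothing, by
maximality. We find that the terms of the coproduct of $a'_{i,b}$ with
$x_i$ in the first factor add up to $a'_{i,b}\otimes1$. By
cocommutativity, those with $x_i$ in the second factor add up to
$1\otimes a'_{i,b}$. Every term contains $x_i$, so $a'_{i,b}$ is
primitive, as claimed.

Thus $a'_{i,b}\in F^{(i)}$ and $z_b=\Phi(\sum_ia'_{i,b})\ne0$. Since no
longer word contributes to (3.4), the component of $\Phi^+(\ell)$ in
$(bx\otimes Y)S(Y)$ is $\sum_y(bx\otimes y)\,\partial z_b/\partial y$,
where $y$ runs over a basis of $Y$. This is nonzero. \hfill$\Box$

{\bf Theorem 3.8.} If $A$ is of indefinite type, then $\g(A)$ has a
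compatible left-symmetric algebra structure.

{\bf Proof.} Start from the empty system and apply Lemma 3.7 successively
to the members of a countable basis of $U_+$. The union $I$ of the
resulting left ideals satisfies (2.2). It is a free module by Lemma 3.6.
Now apply Proposition 2.3. \hfill$\Box$

{\bf Example 3.9.} If $A$ is indefinite and $\det A\ne0$, then $\g(A)$ is
simple, and hence so is the left-symmetric algebra just constructed. This
applies to $E_{10}$ and to all rank two matrices with $a_{12}a_{21}>4$.
The product is not graded by height, since $I$ contains $x_1-u_1$ but not
its top component $x_1'$. \hfill$\Box$

\section{Compatible left-symmetric algebra structures in affine type}

Let $A$ be affine. We start with fresh notation. By
\cite[Theorems 7.4 and 8.3]{Ka},
$$\g=\g(A)=L\oplus\C c\oplus\C d,\qquad L=\bigoplus_{j\in\Z}\s_jt^j,$$
where $\s$ is a simple Lie algebra of finite dimension $n$, and the
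$\s_j$ are the eigenspaces of a diagram automorphism $\sigma$ of order
$r$. The element $d$ acts on $L$ as $\theta=t\frac{d}{dt}$. The algebra
$\hat L=L\oplus\C c$ is the central extension of the loop algebra $L$ by
the cocycle $\omega(xt^i,yt^j)=i\delta_{i+j,0}(x|y)$. Put $s=t^r$ and
$R=\C[s^{\pm1}]$, so that $L$ is a free $R$-module of rank $n$.

Suppose, for a contradiction, that $I$ satisfies (2.2). Put
$$P=U/I=\C v\oplus\g v,\qquad N=P/cP.$$

The space $L^{\otimes p}$ is a free module over
$R_p=\C[s_1^{\pm1},\dots,s_p^{\pm1}]$. Let
$\mu:L^{\otimes p}\to U(\hat L)$ be the multiplication map and
$\Delta_p=\prod_{i<j}(s_i-s_j)$. For an $\hat L$-module $E$ define the
ideal
$$\fa_p(E)=\{\varphi\in R_p\mid\mu(\varphi L^{\otimes p})E=0\}.$$
If $d$ acts on $E$, this ideal is homogeneous.

We use two elementary observations. First, for fixed $i+j$ the elements
$[s^ix,s^jy]$ and $[s^ix,[s^jy,z]]$ of $\hat L$ are affine functions of
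$i$. So a factor $(s_i-s_j)^2$ kills every expression in which the $i$-th
and $j$-th tensor factors are bracketed together, or act one after the
other on the same element of $\hat L$. In particular it allows us to
interchange them when they are adjacent.

Second, let $K\subset L\otimes L$ be the $R_2$-submodule generated by the
$x\otimes y-y\otimes x$ with $x,y\in\s_0$ and by the spaces
$\s_0\otimes\s_jt^j$ with $0<j<r$. Then $\omega(K)=0$. Since
$[\s_0,\s_j]=\s_j$, the bracket $\kappa\mapsto[\kappa]$ maps $K$ onto
$L$.

{\bf Lemma 4.1.} Let $E$ be an $\hat L$-module and $E'$ a submodule.

(1) If $\varphi\in\fa_p(E)$, then
$\varphi(s_{i_1},\dots,s_{i_p})\Delta_k^2\in\fa_k(E)$ for distinct
$i_1,\dots,i_p\le k$.

(2) If $\varphi\in\fa_p(E')\cap\fa_p(E/E')$, then a power of
$\varphi\Delta_p$ lies in $\fa_p(E)$.

(3) If $\fa_p(E)\ne0$, then $\fa_{p-1}(cE)\ne0$. Hence $c^pE=0$.

{\bf Proof.} Part (1) follows from the first observation.

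(2) Take $\kappa_1,\dots,\kappa_p\in K$, with variables $s_i,s_i'$ for
$\kappa_i$. Multiply $\kappa_1\otimes\cdots\otimes\kappa_p$ by all the
polynomials $\varphi(\tilde s_1,\dots,\tilde s_p)$ and
$(\tilde s_i-\tilde s_j)^2$, $i<j$, where $\tilde s_i\in\{s_i,s_i'\}$.
Apply the map
$x_1\otimes y_1\otimes\cdots\otimes x_p\otimes y_p\mapsto
[x_1,y_1]\cdots[x_p,y_p]$. The result is
$\mu(\varphi^{2^p}\Delta_p^8\,[\kappa_1]\otimes\cdots\otimes[\kappa_p])$.
On the other hand, expand the commutators and move the first factor of
each pair to the left. This shows that the result lies in
$\mu(\varphi L^{\otimes p})^2$, which kills $E$.

(3) Let $\varphi=\sum_j\varphi_js_p^j\in\fa_p(E)$ and
$\tau\in L^{\otimes(p-1)}$. Take $x,y\in\s_0$ with $(x|y)=1$. For large
$l$,
$$[s^lx,\mu(\varphi\,(\tau\otimes s^{-l-j}y))]\equiv
rl\,c\,\mu(\varphi_j\tau)\pmod{\mu(\varphi L^{\otimes p})}.$$
Hence $\varphi_j\in\fa_{p-1}(cE)$ for all $j$. \hfill$\Box$

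{\bf Lemma 4.2.} $\fa_p(P)\ne0$ for some $p$.

{\bf Proof.} {\it Step 1.} Fix a basis of $\g$ consisting of $c,d$ and
homogeneous elements of $L$. Filter $U$ by letting an element of degree
$j$ in $t$ count as $|j|+1$. Then $\gr U$ is a polynomial algebra whose
Hilbert series $H(q)$ converges for $0<q<1$. Choose a monomial order
refining the filtration. The ideal $I$ contains the linearly independent
elements $y^2-y\circ y$, where $y$ runs over the basis. So it has
infinitely many leading monomials of the form $y$ or $y^2$. Choosing five
of them in different variables, we see that the Hilbert series of $\gr P$
is $O((1-q)^5H(q))$ as $q\to1$.

Let $D_k$ be the image of $U_k$ in $\End(\g\oplus\C)$, for the sum of the
adjoint and trivial representations. Modulo $c$, its elements act on $L$
as matrix differential operators whose order and degree in $t^{\pm1}$ are
at most $k$. The remaining matrix entries contribute $O(k)$ dimensions.
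So $\dim D_k=O(k^2)$. The map
$$u\mapsto\sum u_{(1)}\otimes u_{(2)}v\eqno(4.1)$$
sends $U_k$ into $\sum_{i+j=k}D_i\otimes U_jv$. The dimensions of these
spaces have generating function $O((1-q)^2H(q))$. The numbers of ordered
monomials in $U_k$ which involve neither $c$ nor $d$ have generating
function $(1-q)H(q)$. So some nonzero combination $u$ of such monomials
is in the kernel of (4.1). Then $uv=0$, and
$uxv=\sum(\ad u_{(1)})(x)\,u_{(2)}v=0$ for $x\in\g$. Thus $u$ lies in the
annihilator $J$ of $P$ in $U(\hat L)$.

{\it Step 2.} Let $U^{(p)}=\sum_{j\le p}\C[c]\,\mu(L^{\otimes j})$, and
take the least $p$ with $u\in U^{(p)}$. Then $p\ge1$. Let $S^pL$ be the
space of symmetric tensors. Those $\tau\in S^pL$ with
$\mu(\tau)\in J+U^{(p-1)}$ form a nonzero $L$-submodule $\Sigma$.

By the first observation, $\mu(\Delta_p^2\tau')$ acts on $L^{\otimes p}$
as the $S_p$-symmetrization of the $R_p$-linear operator
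$\Delta_p^2\ad^{\otimes p}(\tau')$. These symmetrizations form a module
over $R_p^{S_p}$. By Galois descent, they have the same span over the
fraction field of $R_p$ as the operators $\ad^{\otimes p}(\tau')$. The
latter generate the full matrix algebra over this field, because the
products of any sufficiently large fixed number of elements of $\ad\s$
span $\End\s$. So $\Sigma$ contains an $R_p^{S_p}$-submodule of $S^pL$ of
full rank. Hence there is a symmetric $\varphi\ne0$ with
$$\mu(\varphi L^{\otimes p})\subset J+U^{(p-1)}.$$

{\it Step 3.} By the first observation again, $\ad\mu(\Delta_p^2\tau')$
kills $U^{(p-1)}$. So it maps $\mu(\varphi L^{\otimes p})$ into $J$. Take
$\kappa_i\in K$, and apply the map
$x_1\otimes y_1\otimes\cdots\otimes x_p\otimes y_p\mapsto
\ad(x_1\cdots x_p)(y_1\cdots y_p)$ to
$$\Delta_p(s)^2\,\varphi(s')\prod_{i\ne j}(s_i-s_j')^2\;
\kappa_1\otimes\cdots\otimes\kappa_p.$$
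The result lies in $J$. Only the term in which each $x_i$ acts on $y_i$
survives, and it equals
$\mu(\varphi\Delta_p^6[\kappa_1]\otimes\cdots\otimes[\kappa_p])$. Thus
$\varphi\Delta_p^6\in\fa_p(P)$. \hfill$\Box$

We next embed quotients of $N$ in modules over commutative rings. Let
$0\ne\psi\in R_k$ and $\Lambda=\psi L^{\otimes k}$. The space
$\Hom(\Lambda,N)$ is an $L$-module. It is also an $R_k$-module under
$(f\eta)(\tau)=\eta(f\tau)$, and the two actions commute. The map
$$\iota:N\rightarrow\Hom(\Lambda,N),\qquad
\iota(w)(\tau)=\mu(\tau)w,\eqno(4.2)$$
is $L$-linear. Put $M=R_k\iota(N)$ and let $\pi$ be the action of $L$ on
$M$. Suppose that $\psi\chi\in\fa_{k+1}(N)$, where
$\chi=\sum_j\chi_js_{k+1}^j$ and the highest and lowest coefficients
$\chi_j$ are units of $R_k$. Then
$$\sum_j\chi_j\,\pi(s^jx)=0\qquad(x\in L).\eqno(4.3)$$
Since $N=Lv+\C v+\C dv$, it follows that $M$ is finitely generated over
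$R_k$.

{\bf Lemma 4.3.} $\fa_2(N)\ne0$.

{\bf Proof.} Suppose not. Let $Z_k(E)$ be the set of zeros of $\fa_k(E)$
in $(\C^*)^k$ with distinct coordinates. A nonzero polynomial does not
vanish on a product of sufficiently large finite sets. So $Z_k(N)$ is
empty for large $k$, by Lemmas 4.2 and 4.1(1). Take the largest $k\ge2$
such that the projection of $Z_k(N)$ to the first two coordinates is
dense. Let $Z$ be an irreducible component with dense projection, and let
$\p\subset R_k$ be its prime ideal.

By maximality, the closure of the projection of $Z_{k+1}(N)$ to the first
$k$ coordinates does not contain $Z$. By the Nullstellensatz,
$\psi\chi\in\fa_{k+1}(N)$ for some $\psi\in R_k\setminus\p$ and
$\chi=\prod_{i\le k}(s_{k+1}-s_i)^e$. Form $M$ as above. Let $N'$ and
$\bar N$ be the kernel and the image of $N\to M_\p$. As $M$ is
Noetherian, a single $\psi'\notin\p$ kills the kernel of $M\to M_\p$.
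Then $\psi\psi'\in\fa_k(N')$. By Lemma 4.1(2), $Z\subset Z_k(\bar N)$,
and hence
$$\fa_2(\bar N)=0.\eqno(4.4)$$

The ring $(R_k/\fa_k(N))_\p$ is Artinian and acts on $M_\p$. Choose a
coefficient field $\mathbb F\supset\C$ in it, and let
$z_1,\dots,z_k\in\mathbb F$ be the residues of the $s_i$. They are
distinct and nonzero, and $M_\p$ is finite-dimensional over $\mathbb F$.
Solving (4.3), we get $\pi(s^lx)=\sum_iz_i^lP_i(l;x)$ on $M_\p$, where
the $P_i$ are polynomials in $l$ of bounded degree. This has two
consequences. First,
$$\bar N\subset\sum_i\C[z_i^{\pm1}]\,W\eqno(4.5)$$
for a finite-dimensional complex subspace $W$. Second, for $x,y\in L$ and
$w\in\bar N$,
$$\pi(s^lx)\pi(s^{l'}y)w=\sum_{i,j}z_i^lz_j^{l'}Q_{ij}(l,l'),\eqno(4.6)$$
with polynomials $Q_{ij}$ of bounded degree.

For some $x,y,w$ there is a pair $i,j$ such that $Q_{ij}\ne0$ and
$z_i,z_j$ are algebraically independent over $\C$. Otherwise a high power
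of a nonzero polynomial vanishing at all dependent pairs $(z_i,z_j)$
would contradict (4.4). Choose an $\mathbb F$-linear functional $\xi$ on
$M_\p$ with $\xi(Q_{ij})\ne0$. Extend $z_i\partial/\partial z_i$ and
$z_j\partial/\partial z_j$ to commuting derivations
$\partial_1,\partial_2$ of $\mathbb F$.

Each $z_a$ is killed by a nonzero $\mathbb F$-combination of
$\partial_1,\partial_2$. So each space $\C[z_a^{\pm1}]f$, with
$f\in\mathbb F$, is killed by a nonzero element of the Ore domain
$\mathbb F[\partial_1,\partial_2]$. By (4.5), a nonzero common left
multiple $\mathcal P$ of finitely many such elements kills $\xi(\bar N)$.
Apply $\mathcal P\xi$ to (4.6). The result is again an exponential
polynomial in $(l,l')$. The coefficient of $z_i^lz_j^{l'}$ is nonzero,
since its top homogeneous part is the product of that of $\xi(Q_{ij})$
and the principal symbol of $\mathcal P$. Distinct characters of $\Z^2$
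are linearly independent over the polynomials, so the result is not
identically zero. This is a contradiction. \hfill$\Box$

{\bf Corollary 4.4.} The map $L\to N$, $x\mapsto xv$, has
finite-dimensional kernel and cokernel.

{\bf Proof.} By Lemmas 4.2 and 4.1(3), $c$ is nilpotent on $P$. Each
$c^iP/c^{i+1}P$ is a quotient of $N$. So $\fa_2(P)\ne0$ by Lemmas 4.3 and
4.1(2), and then $\fa_1(cP)\ne0$. This ideal is homogeneous, so it is
$R$. Thus $L$ kills $cP$, and $cP$ is spanned by $cv$, $c^2v$ and $cdv$.
\hfill$\Box$

From now on we use (4.2) with $\Lambda=L$, so that $\ker\iota$ is the
space $N^L$ of invariants. Since $\fa_2(N)$ is homogeneous and nonzero,
it contains $\chi=\prod_{a\in\Omega}(s_2-as_1)^e$ for a finite set
$\Omega\subset\C^*$. So $M=R\iota(N)$ is finitely generated, and (4.3)
gives
$$\pi(s^lx)=\sum_{a\in\Omega}(as)^lP_a(l;x),\eqno(4.7)$$
where the $P_a$ are polynomials in $l$ with coefficients in $\End_RM$.
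The element $d$ acts on $M$, and $d(f\eta)=\theta(f)\eta+fd\eta$. We
shall use the following fact repeatedly.

$(*)$ A finitely generated module over $R$, or over $\C[s^{\pm m}]$, with
such an action of $d$ is free.

\noindent Indeed, the annihilator of its torsion submodule is a nonzero
$\theta$-stable ideal, hence the unit ideal.

By $(*)$ there is a maximal chain $M=M^0\supset\cdots\supset M^b=0$ of
$R$-submodules stable under $L$ and $d$. Put
$$M_i=M^i/M^{i+1},\qquad N^i=\iota^{-1}(M^i),\qquad
N_i=N^i/N^{i+1}\subset M_i.$$
Commutation with $d$ is a derivation of the $\C(s)$-algebra generated by
$L$ on $M_i\otimes_R\C(s)$. It preserves the radical and kills the
central idempotents. So this module is semisimple and isotypic. Over
$\overline{\C(s)}$ its simple constituents are Galois conjugate. Each of
them is a tensor product $\bigotimes_{a\in\Omega_i}S_a$ of nontrivial
simple $\s$-modules, where $L$ acts on $S_a$ by evaluation at the point
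$as$ and $\Omega_i\subset\Omega$ depends only on $i$. We say that $M_i$
is {\it of adjoint type} if there is exactly one factor and it is the
adjoint module.

Let $\Gamma$ be the group generated by $\Omega$, and let $m$ be the order
of its torsion subgroup. Put $u=s^m$ and $R'=\C[u^{\pm1}]$. Then $L$ has
rank $mn$ over $R'$, and the group $\Gamma^m$ of $m$-th powers is
torsion-free.

{\bf Lemma 4.5.} A power of $s_1^m-s_2^m$ lies in $\fa_2(N)$, so that we
may assume $a^m=1$ for all $a\in\Omega$. If $\Omega_i\ne\emptyset$, then
$N_i=LN_i$ is an $R'$-module. The sum of the ranks of these $R'$-modules
is at most $mn$.

{\bf Proof.} {\it Step 1.} Fix $R'$-bases of $L$ and $M$. The {\it size}
of an element of $M$ is the largest $|j|$ such that $u^j$ occurs in its
coordinates. We claim that
$$\dim\{\eta\in\iota(N)\mid\mbox{$\eta$ has size at most $l$}\}
\le2mn\,l+O(1).\eqno(4.8)$$
By (4.7), the map $\Theta:L\to M$, $\Theta(x)=\iota(xv)$, is a matrix
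with $mn$ columns over the Ore domain generated by $R'$, $\theta$ and the
substitutions $u\mapsto\gamma u$, $\gamma\in\Gamma^m$. A nonzero element
of this ring has finite-dimensional kernel on $R'$. Indeed, its top
coefficient on $u^l$ is a nonzero exponential polynomial in $l$, which
has finitely many zeros by the Skolem-Mahler-Lech theorem. Choose a
maximal left independent set of rows of $\Theta$. There are at most $mn$
of them, and the corresponding coordinates determine an element of
$\Theta(L)$ up to a finite-dimensional space. As $\Theta(L)$ has finite
codimension in $\iota(N)$, this proves (4.8).

{\it Step 2.} Let $\Omega_i\ne\emptyset$. On $M_i$ we have
$\pi(u^lx)=u^l\sum_\gamma\gamma^l\pi_\gamma(x)$, where $\gamma$ runs over
$\{a^m\mid a\in\Omega_i\}$ and the $\pi_\gamma$ are commuting
representations without invariants. Order the group $\Gamma^m$, and let
$\gamma',\gamma''$ be the smallest and largest of these $\gamma$. Let
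$E_i$ be the span of the operators $\pi(x)$ if $\gamma'=\gamma''$, and of
the operators $\pi_{\gamma'}(x)\pi_{\gamma''}(y)$ otherwise. In the
second case the ratio $\gamma'/\gamma''$ occurs for only one pair of the
$\gamma$'s. So $u^j\pi_{\gamma'}(x)\pi_{\gamma''}(y)$ is a linear
combination of the operators $\pi(u^lx)\pi(u^{j-l}y)$, with $l$ in a
fixed finite range.

In both cases $X_i=U(L)E_iN_i$ is therefore an $R'$-submodule of $M_i$
contained in $N_i$. It is nonzero if $N_i$ is. For $\eta\in X_i$, the
element $u^j\eta$ has a lift in $\iota(N^i)$ of size $|j|+O(1)$, by
(4.7). Hence (4.8) gives
$$\sum_i\rank_{R'}X_i\le mn.\eqno(4.9)$$

{\it Step 3.} Suppose that $N_i\ne0$ and $\gamma'\ne\gamma''$. Let $n_0$
be the least dimension of a nontrivial $\s$-module. Then $n_0^2>n$, since
$\s\subset\mathfrak{sl}_{n_0}$. Consider the $m$ evaluation points whose
$m$-th power is $\gamma''u$. The Galois group of $\C(u)$ permutes them
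transitively, so each of them occurs in some simple constituent of
$X_i\otimes_{R'}\overline{\C(u)}$. A constituent which involves $k$ of
them also involves a point belonging to $\gamma'$. Its dimension is thus
at least $n_0^{k+1}\ge kn_0^2$. So $\rank X_i\ge mn_0^2$, contrary to
(4.9).

It follows that $s_1^m-s_2^m$ lies in every $\fa_2(N_i)$, and also in
$\fa_2(N^L)$. Lemma 4.1(2) gives the first assertion. If
$\Omega_i\ne\emptyset$, we now have $X_i=LN_i$. The quotient
$R'N_i/LN_i$ is free by $(*)$, and $L$ acts trivially on it. Its rank is
zero, because $M_i$ has no trivial constituent. So $N_i=X_i$, and (4.9)
completes the proof. \hfill$\Box$

{\bf Lemma 4.6.} If $M_i$ is of adjoint type, then $N_i=0$.

{\bf Proof.} Suppose that $N_i\ne0$. After rescaling $s$, the action of
$L$ on $M_i$ is $R$-bilinear, so $N_i=LN_i$ is an $R$-module. Its rank is
a positive multiple of $n$. By Lemma 4.5 the rank is $n$, and $L$ acts
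trivially on every other $N_j$. The $R$-linear $L$-maps $L\to N_i$ form a
free $R$-module of rank one, and a generator is surjective by $(*)$. So
we may identify $N_i$ with the adjoint module $L$, on which $d$ acts as
$\theta+f$ for some $f\in R$.

Since $L$ is perfect, it acts trivially on $N/N^i$. Hence $x\mapsto xv$
defines a derivation $\mathcal D:L\to N_i=L$. Every derivation of $L$ has
the form
$$\mathcal D=g\theta+\ad z,\qquad g\in R,\quad z\in L$$
(\cite{BM}). We claim that $\mathcal D$ is surjective. We have
$N_i=LN_i$ and $LN\subset Lv+\C dv$. So the claim is clear if
$dv\notin N^i$. In any case the cokernel of $\mathcal D$ has dimension at
most one, which forces $g\ne0$. Suppose that $dv\in N^i$, and let
$y\in L$ be its class. The identity $[d,x]v=d(xv)-x(dv)$ reads
$[\theta,\mathcal D]+f\mathcal D=-\ad y$, that is,
$$\theta(g)+fg=0,\qquad y=-\theta(z)-fz.$$
The first equation shows that $g$ has no zeros in $\C^*$, so it is a
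unit. The second then gives $y=-\mathcal D(z/g)$. This proves the claim.

Now choose a circle $|t|={\rm const}$ on which $g$ does not vanish. The
$\s$-valued solutions of $\mathcal D\xi=0$ on its universal cover form a
Lie algebra isomorphic to $\s$. The map
$\xi(t)\mapsto\sigma^{-1}\xi(e^{2\pi\sqrt{-1}/r}t)$ is an automorphism of
this algebra. Every automorphism of $\s$ has a nonzero fixed vector
(\cite{J}), so there is a nonzero $\sigma$-equivariant solution $\xi$ on
the circle. The functional
$$x\mapsto\oint(\xi|x)\,\frac{dt}{tg}$$
is nonzero on $L$, because $\xi/g$ has a nonzero Fourier coefficient. It
vanishes on $\mathcal D(L)$, because
$(\xi|\mathcal Dx)=g\,\theta(\xi|x)$. This contradicts the claim.
\hfill$\Box$

{\bf Theorem 4.7.} If $A$ is of affine type, then $\g(A)$ has no
compatible left-symmetric algebra structure.

{\bf Proof.} We keep the assumption made at the beginning of this
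section.

{\it Step 1. The map $\Theta:L\to M$ has finite-dimensional kernel.}

We first show that $H_1(L,N_i)=0$ for all $i$. If $\Omega_i=\emptyset$,
this holds because $L$ is perfect. Otherwise $H_1(L,N_i)$ is a finitely
generated $R'$-module, since $L$ is a finitely generated Lie algebra. By
$(*)$ it suffices to show that it vanishes over $\overline{\C(u)}$. Let
$S$ be a simple constituent of $N_i$ over this field. The algebra
$L\otimes\overline{\C(u)}$ acts on $S$ through a semisimple quotient
$\q$, given by evaluation at finitely many points. The kernel $\n$
satisfies $\n/[\n,\n]\cong\q$ as a $\q$-module. The first homology with
coefficients in $S$ is therefore $(\q\otimes S)_\q$, which is zero by
Lemma 4.6.

So $H_1(L,N/N^L)=0$, and $N^L$ embeds in the finite-dimensional space
$N/LN$. Now use Corollary 4.4.

{\it Step 2. Extension of scalars.}

By Lemma 4.5 and (4.7), $\pi(x)$ is a linear differential expression in
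the $R'$-coordinates of $x$, and it is $R'$-linear in $x$ on each $M_i$.
In particular $\Theta$ is a matrix over $R'[\partial]$, where
$\partial=\frac{d}{du}$. Let $\K$ be a differentially closed field
extending $\C(u)$. Put $L_\K=\K\otimes_{R'}L$ and
$M_\K=\K\otimes_{R'}M$. The same differential expressions define a
representation $\pi$ of $L_\K$ by $\K$-linear operators on $M_\K$, since
a differential polynomial which vanishes on all Laurent polynomials is
zero. We still have $\Theta x=\pi(x)\iota(v)$.

Let $\mathbb D$ be the skew field of fractions of $\K[\partial]$. Regard
$\Theta$ also as a map of right $\mathbb D$-spaces of columns, with image
$\mathcal V$. This map is injective, since a nonzero column in its kernel
could be chosen over $R'[\partial]$ and would contradict Step 1. So
$\dim\mathcal V=mn$.

Let $\mathcal P$ be a row over $R'[\partial]$ with $\mathcal P\Theta=0$,
and let $x\in L$. The differential operator $\mathcal P\pi(x)\Theta$ maps
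$L$ into the finite-dimensional space $\mathcal P\iota(N)$, so it is
zero. The same then holds for all $x\in L_\K$. These rows $\mathcal P$
cut out $\mathcal V$. They also cut out $\Theta(L_\K)$ in $M_\K$, because
matrices over $\K[\partial]$ can be diagonalized and nonzero elements of
$\K[\partial]$ are surjective on $\K$. Hence $\pi(L_\K)$ preserves both
$\mathcal V$ and $\Theta(L_\K)$.

Refine the chain $\K\otimes_{R'}M^i$ to a composition series of the
finite-dimensional module $M_\K$. Each factor $S$ gives a subquotient of
$\mathcal V$, which is a right subspace of $\mathbb D^{\dim S}$. It is
zero or everything: either $\dim S=1$, or $\pi(L_\K)$ generates the ring
$\End_\K S$. Call $S$ {\it present} if it is everything. If a factor of
$M_i$ is present, there is a column $\mathcal Q$ over $R'[\partial]$ such
that $\Theta\mathcal Q$ takes values in $M^i$ but not only in $M^{i+1}$.
Then $N_i\ne0$. So by Lemma 4.6 no present factor is the adjoint module
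of a simple ideal of $L_\K$.

{\it Step 3. There is $y\in L_\K$ such that}
$$(\pi(y)-1)\,\Theta=\Theta\ad y.\eqno(4.10)$$

Write $L_\K=\K\otimes\q$ for a complex semisimple subalgebra $\q$. It
acts locally finitely on $M_\K$. The restriction of $\Theta$ to $\q$ is a
cocycle with values in $\Theta(L_\K)$. By Whitehead's lemma there is
$y\in L_\K$ such that $\q$ kills $w=\iota(v)-\Theta y$. The differential
operator $x\mapsto\pi(x)w$ equals $\Theta-\pi(y)\Theta+\Theta\ad y$. It
commutes with $\q$, and as a map of columns it takes values in
$\mathcal V$. As a $\q$-module, its source is a sum of adjoint modules of
simple ideals of $\q$, and $\mathcal V$ has no such constituent. So the
operator is zero.

{\it Step 4. The trace.}

Let $e_\lambda$ and $e'_\lambda$, $\lambda\in\K$, be the projections onto
the generalized eigenspaces of $\ad y$ and $\pi(y)-1$. Repeated
commutation with multiplication by $\lambda$ kills any differential
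operator. So (4.10) implies that a power of $\pi(y)-1-\lambda$ kills
$\Theta e_\lambda$. Hence $\Theta e_\lambda=e'_\lambda\Theta$, and
$$\dim_\K e_\lambda L_\K=\dim_{\mathbb D}e'_\lambda\mathcal V
=\sum_{S\ {\rm present}}\dim_\K e'_\lambda S.$$
Multiply by $\lambda$ and sum over $\lambda$. Since $L_\K$ is semisimple,
we obtain
$$0=\tr\ad y=\sum_{S\ {\rm present}}(\tr_S\pi(y)-\dim S)=-mn,$$
which is absurd. \hfill$\Box$

Theorems 2.4, 3.8 and 4.7 give the Main Theorem.

{\bf Corollary 4.8.} For an indecomposable symmetrizable generalized
Cartan matrix $A$, the algebra $\g(A)$ is the sub-adjacent Lie algebra of
a left-symmetric algebra if and only if $A$ is of indefinite type.

{\bf Example 4.9.} The circle in the proof of Lemma 4.6 is essential. Let
$e,h,f$ be the standard basis of $\mathfrak{sl}_2$, and consider the
derivation $\mathcal D=\frac{d}{dt}+\ad(f+te)$ of $\mathfrak{sl}_2[t]$,
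which comes from the Airy equation. For polynomials $p,q,g$,
$$\mathcal D(pe+qh+gf)=(p'-2tq)e+(q'-p+tg)h+(g'+2q)f.$$
Eliminating $q$ and $p$ reduces the equation $\mathcal Dx=y$ to an
equation for $g$ with left side $g+2tg'-\frac12g'''$. This operator is
triangular on $\C[t]$ with nonzero diagonal entries. So $\mathcal D$ is
bijective, and $x\circ y=\mathcal D^{-1}[x,\mathcal Dy]$ is a compatible
left-symmetric algebra structure on $\mathfrak{sl}_2[t]$. \hfill$\Box$

{\bf Remark 4.10.} Section 3 uses the symmetrizability of $A$ through
(K1), and Section 4 uses the element $d$. We make no claim about
non-symmetrizable matrices, or about the algebras $L$ and $\hat L$
without $d$.

\end{document}
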